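\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

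\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Local descent of arbitrary depth]{Twisted characters of types and local descent of arbitrary depth for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields with $p$ odd. We write the Soudry--Tanay local descent of every distinguished supercuspidal representation of $\GL_m(E)$ as an explicit direct sum of compactly induced representations. No condition is imposed on the depth, on tameness, or on the size of $p$. This extends and completes the depth zero theorem of Liu, Ma and Shi. The proof also inverts the stable base change, in terms of types, for every supercuspidal representation in its image.
\end{abstract}

\maketitle

\section{Introduction}

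This paper concerns the local descent for unitary groups, an instance of the Fourier--Jacobi case of the non-tempered Gan--Gross--Prasad program \cite{GGP}. Let $E/F$ be a quadratic extension of $p$-adic fields with $p$ odd. Let $m\geq 2$ and $n:=\lfloor\frac{m+1}{2}\rfloor$. To an irreducible supercuspidal representation $\tau$ of $\GL_m(E)$ distinguished by $\GL_m(F)$, Soudry and Tanay \cite{ST} attach a semisimple representation $\DD(\tau)$ of the quasi-split group $\RU_{2n}(F)$. It is defined as a twisted Jacquet module and characterized by gamma factors. Neither description tells from which types its constituents are induced.

Our first result answers this question for every $\tau$. It follows from our second result, an explicit description of the relevant fibres of base change.

\subsection{Overview of earlier work}
Liu, Ma and Shi \cite[Theorem 1.3]{LMS} treated $\tau$ of depth zero by a reduction to Fourier--Jacobi models of Deligne--Lusztig characters. They determined $\DD(\tau)$ for even $m$, found finitely many of its summands for odd $m$, and proposed the extension to positive depth.

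Explicit base change for unitary groups is known in small rank (e.g.\ \cite{AL,Bla}), for simple supercuspidal and epipelagic representations \cite{O1,T2}, and for very cuspidal representations with $E/F$ unramified \cite{T1}. Blondel and Tam \cite{BT} treated the strongly ramified case under a tameness hypothesis. For symplectic groups, Blondel, Henniart and Stevens \cite{BHS} determined the parameter of any cuspidal representation up to unramified twists. Recent comparisons between Kaletha's correspondence and other parametrizations \cite{O2,CF} concern tame supercuspidal representations. We know of no earlier result that covers all $\tau$.

\subsection{The descent of supercuspidal representations}\label{ssec-main}
For a finite extension $X$ of $F$, let $\sfk_X$ be its residue field. Let $C_X\cong\sfk_X^\times$ be its group of roots of unity of order prime to $p$. Put $q=|\sfk_F|$, and write $x\mapsto\bar x$ for the conjugation of $E/F$. We fix the following.
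\begin{itemize}
\item An additive character $\psi_F$ of $F$ of conductor $\Fp_F$, and a character $\mu$ of $E^\times$ extending $\omega_{E/F}$. These enter the definition of $\DD$.
\item A unit $b$ of $F$ which specifies the Whittaker datum of the descent (Section \ref{ssec-desc}).
\item A character $\zeta$ of $E^\times$ extending $\omega_{E/F}$, unramified if $E/F$ is unramified and tamely ramified otherwise.
\item If $E/F$ is ramified, a uniformizer $\varpi=-\bar\varpi$ of $E$. We then put $\Fg:=q^{-1/2}\sum_{x\in\sfk_F}\psi_F(x^2)$.
\end{itemize}

Let $\pi$ be a conjugate self-dual supercuspidal representation of $\GL_m(E)$, with central character $\omega_\pi$. Its sign is $1$ if it is conjugate orthogonal and $-1$ if it is conjugate symplectic. Its Bushnell--Kutzko type is given by a simple character attached to an element $\beta$ (with $\beta=0$ in depth zero), and by a regular character $\chi_1$ of $C_K$. Here $K$ is the unramified extension of $L:=E[\beta]$ with $[K:E]=m$. Put $d=[K:L]$.

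By Proposition \ref{prop-sd}, we may assume that $K$ has an involution $*$ which extends the conjugation of $E$, with $\beta^*=-\beta$ and $\chi_1(ss^*)=1$ for $s\in C_K$. Let $K_0$ be its fixed field. We make $W_1:=K$ a skew-Hermitian space over $E$ by
\begin{equation}\label{eq-form}
\inn xy=\tr_{K/E}(\alpha xy^*),\qquad \alpha=-\alpha^*\in K^\times .
\end{equation}
There is a stable case and an endoscopic case.
\begin{enumerate}
\item[(S)] The sign of $\pi$ is $(-1)^{m-1}$. Put $W=W_1$, $\Pi=\pi$ and $C=C_K$.
\item[(E)] The sign of $\pi$ is $-1$ and $m=2n-1$. Put $W=W_1\perp W_2$, $\Pi=\pi\times\zeta$ and $C=C_K\times C_E$. Here $W_2=Ew$ is a line, $\inn ww$ is a unit if $\beta=0$, and
\begin{equation}\label{eq-line}
\inn ww=(-1)^n\, b\,\det\beta\qquad\text{if }\beta\neq0 .
\end{equation}
\end{enumerate}
When $\dim W$ is even, we choose $\alpha$ so that $W$ is split. Put $U=\RU(W)$.

Section \ref{sec-types} attaches to these data compact open subgroups $H^1\subset J^1\subset J$ of $\GL(W)$. It also defines a canonical irreducible representation $\kappa_U$ of $J_U:=J\cap U$, which lies over the square root of the simple character. Put $\sfV=J^1/H^1$ and $\sfH=J_U/(J^1\cap U)$. We define a cuspidal representation $\bar\sigma$ of $\sfH$ as follows.

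Suppose first that $K/K_0$ is unramified. Then $C^1:=\{t\in C: tt^*=1\}$ is an elliptic maximal torus of $\sfH$. Define $\chi_1^\flat(s/s^*)=\chi_1(s)$ for $s\in C_K$. Let $\vartheta$ be the character of $C^1$ which is of order two on each of its one or two cyclic factors.
\begin{itemize}
\item In case (S), $\sfH=\RU_d$ for odd $d$ and $\sfH=\Sp_d$ for even $d$. Put
\[
\bar\sigma=\pm R^{\sfH}_{C^1}(\chi_1^\flat\vartheta^a),\qquad\text{where}\quad |\sfV^{C_{K_0}}|=|\sfV^{C_K}|\cdot|\sfk_K|^a .
\]
Superscripts denote fixed points. The integer $a$ is $0$ if $E/F$ is unramified.
\item In case (E), $\sfH=\RU_{2n}$ if $\beta=0$ and $\sfH=\RU_d\times\RU_1$ otherwise. Put
\[
\bar\sigma=\pm R^{\sfH}_{C^1}\big((\chi_1^\flat\boxtimes1)\vartheta^a\big),
\]
where $a=1$ if $\beta\ne0$ has even valuation in $K$, and $a=0$ otherwise.
\end{itemize}
Suppose next that $K/K_0$ is ramified.
\begin{itemize}
\item In case (S), $\sfH=\{\pm1\}$, and $\bar\sigma$ is the character with $\bar\sigma(-1)=\omega_\pi(\varpi)$.
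\item In case (E), $\sfH=\{\pm1\}^2$, and $\bar\sigma$ is the character with
\[
\bar\sigma(-1,-1)=\omega_\pi(\varpi)\zeta(\varpi),\qquad \bar\sigma(1,-1)=\zeta\big((-1)^{n-1}2\det\beta\big)\,\Fg .
\]
\end{itemize}
Put $\lambda=\kappa_U\otimes\bar\sigma$. We write $\sigma^{\rm S}(\pi)$ or $\sigma^{\rm E}(\pi)$, according to the case, for $\cInd_{J_U}^U\lambda$. For a character $\xi$ of the norm one group $E^1$, put $\xi_E(x)=\xi(x/\bar x)$.

\begin{thm}\label{thm-DD}
Let $\tau$ be any irreducible supercuspidal representation of $\GL_m(E)$ distinguished by $\GL_m(F)$, with $m\geq2$ and $p$ odd.
\begin{enumerate}
\item If $m=2n$, then $\DD(\tau)\cong\sigma^{\rm S}(\tau\mu^{-1})$.
\item If $m=2n-1$, then
\[
\DD(\tau)\cong\bigoplus_{\xi}\ \sigma^{\rm E}(\tau\mu^{-1}\xi_E^{-1})\otimes(\xi\circ\det),
\]
where $\xi$ runs over all smooth characters of $E^1$. The summands are irreducible and pairwise non-isomorphic.
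\end{enumerate}
\end{thm}

\begin{thm}\label{thm-BC}
The representations $\sigma^{\rm S}(\pi)$ and $\sigma^{\rm E}(\pi)$ are irreducible and supercuspidal.
\begin{enumerate}
\item In case {\rm(S)}, $\sigma^{\rm S}(\pi)$ is the unique tempered representation of $U$ with base change $\pi$.
\item In case {\rm(E)}, $\sigma^{\rm E}(\pi)$ is the unique $\psi_b$-generic tempered representation of $U$ with base change $\pi\times\zeta$.
\end{enumerate}
\end{thm}

\subsection{Remarks on the theorems}
Part (2) of Theorem \ref{thm-DD} goes beyond \cite{LMS} even when $\tau$ has depth zero. In that case $\tau\mu^{-1}\xi_E^{-1}$ has depth zero for exactly $q+1$ characters $\xi$, the number of summands found in \cite{LMS}. The other characters give infinitely many further summands, with $\sfH=\RU_m\times\RU_1$.

The proof uses neither the lattice models of \cite{LMS} nor the Hecke algebras of \cite{BHS,BT,T1}. We integrate the base change character identity over small pro-$p$ groups. This expresses the character of the packet on the Heisenberg isotypic subspace through the twisted character of the type of $\Pi$. The latter is computed by the Glauberman correspondence and by a fixed point formula on Deligne--Lusztig varieties.

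Several ingredients are borrowed. The use of the Glauberman correspondence for types comes from Bushnell--Henniart (see \cite{BH}) and Stevens \cite{St1,St2}. The square root and the determinant normalization appear in \cite{BHS,BT}. The groups in case (E) are those of the semisimple types of \cite{BK2,St2}. Lemma \ref{lem-DL} specializes the character formula of Digne--Michel \cite{DM}. The genericity argument follows the Kostant section criterion of \cite{DR}.

Unlike \cite{LMS}, we rely on Mok's endoscopic classification (Theorem \ref{thm-Mok}); see \cite{AGIKMS} for the status of its foundations. As in \cite{LMS}, the case $p=2$ is not treated.

\subsection{Organization of the paper}
Section \ref{sec-pre} states the results on base change, descent and coprime actions that we use. Section \ref{sec-types} constructs the types, and Section \ref{sec-tw} computes twisted characters. Section \ref{sec-occ} shows that $\lambda$ occurs in the expected packet. The theorems are proved in Section \ref{sec-desc}.

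\section{Preliminaries}\label{sec-pre}

In this section we fix the notation and recall three groups of known results.

Let $v$ be the valuation with $v(E^\times)=\BZ$, extended to finite extensions of $E$. Put $\psi_E=\psi_F\circ\tr_{E/F}$, which has conductor $\Fp_E$. Haar measures on compact groups have mass one. Fixed points of an automorphism $\delta$ on $X$ are denoted by $X^\delta$. For an irreducible representation $\varrho$ of a compact open subgroup, $\Pi^\varrho$ is the $\varrho$-isotypic subspace of $\Pi$.

Forms are linear in the first variable. For a skew-Hermitian space $W$, let $x\mapsto x^*$ be the adjoint on $A=\End_E(W)$. Put $G=\GL(W)$ and $\theta(g)=(g^*)^{-1}$, so that $U=G^\theta$. An additive norm $\nu$ on $W$ gives a valuation on $A$, again denoted by $\nu$. For a subspace $\mathfrak s\subset A$, put $\mathfrak s_k=\{x\in\mathfrak s:\nu(x)\geq k\}$ and $\mathfrak s_{k+}=\{x\in\mathfrak s:\nu(x)>k\}$. Put $G_k=1+A_k$ and $G_{k+}=1+A_{k+}$ for $k>0$.

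\subsection{Base change}
We use the standard (stable) base change. Its fibres are called packets.

\begin{thm}[{\cite[Theorems 2.5.1, 3.2.1 and Corollary 9.2.4]{Mok}; \cite{At} for uniqueness}]\label{thm-Mok}
Let $U$ be quasi-split. The base change of a discrete series representation of $U$ is a product of distinct discrete series representations of sign $(-1)^{\dim W-1}$.

Let $\Pi$ be a product of $k$ distinct supercuspidal representations of this sign. Its packet has $2^{k-1}$ members, exactly one of which is generic for a given Whittaker datum. Let $\Sigma$ be their sum, and extend $\Pi$ to $G\rtimes\langle\theta\rangle$. There is a constant $c_0\neq0$ such that
\begin{equation}\label{eq-char}
\Theta_\Pi(g\theta)=c_0\,\Theta_\Sigma(\gamma)
\end{equation}
whenever $\gamma\in U$ is regular semisimple and $G$-conjugate to $g\theta(g)$.
\end{thm}

Here \eqref{eq-char} is the pointwise form of the character identity, the transfer factor for standard base change being constant. Both characters are locally integrable \cite{Cl}.

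Note that $g=1+\gamma$ satisfies $g\theta(g)=\gamma$ whenever it is invertible. So \eqref{eq-char} and the linear independence of characters give two familiar facts. For $z\in E^\times$, the element $z/\bar z$ acts on $\Sigma$ by $\omega_\Pi(z)$. The packet of $\Pi\xi_E$ is the twist by $\xi\circ\det$ of the packet of $\Pi$.

\subsection{Local descent}\label{ssec-desc}
A split space of dimension $2n$ has a basis $e_1,\dots,e_n,f_n,\dots,f_1$, where the $e_i$ and the $f_i$ span isotropic subspaces and $\inn{e_i}{f_j}=\delta_{ij}$. On the upper unitriangular subgroup $N_0$ of $U$, put
\[
\psi_b(u)=\psi_E(u_{12}+\dots+u_{n-1,n})\,\psi_F(b\,u_{n,n+1}).
\]
The descent $\DD(\tau)$ is the $\lfloor m/2\rfloor$-th Fourier--Jacobi module of the Langlands quotient of the representation of $\RU_{2m}(F)$ induced from $\tau|\det|^{1/2}$. We normalize it as in \cite[\S6.2]{LMS}. The Whittaker datum of its constituents is denoted there by $\psi_F^{-1}$, and we write it as $\psi_b$. Thus $b=-1$. Since normalizations in the literature differ by units, we keep $b$ as a parameter.

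\begin{thm}[{\cite{ST}; see \cite[Theorem 6.3]{LMS}}]\label{thm-ST}
The representation $\DD(\tau)$ is the multiplicity free direct sum of the irreducible $\psi_b$-generic supercuspidal representations $\sigma$ for which $\gamma(s,\sigma^\vee\times\tau\mu^{-1},\psi_F^{-1})$ has a pole at $s=1$.
\end{thm}

\begin{prop}\label{prop-desc}
The constituents of $\DD(\tau)$ are the $\psi_b$-generic supercuspidal representations whose base change is $\tau\mu^{-1}$ if $m$ is even, and $\tau\mu^{-1}\times\zeta\xi_E$ for some character $\xi$ of $E^1$ if $m$ is odd.
\end{prop}

\begin{proof}
Let $\sigma$ be generic and supercuspidal, with base change $\Pi$. The gamma factor in Theorem \ref{thm-ST} agrees with Shahidi's \cite{Mor}, and hence with that of the pair $\Pi^\vee\times\tau\mu^{-1}$ \cite{KK}. (The lifts of \cite{KK} and \cite{Mok} are local components of the same automorphic lift.) As $\Pi$ is tempered, there is a pole at $s=1$ exactly when $L(s,\Pi\times(\tau\mu^{-1})^\vee)$ has a pole at $s=0$. This means that $\tau\mu^{-1}$ is one of the discrete series factors of $\Pi$. For odd $m$ the remaining factor is a character of sign $-1$, and these are the characters $\zeta\xi_E$.
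\end{proof}

\subsection{Coprime actions}
Let $Q$ be a pro-$p$ group and $\delta$ an automorphism of finite order prime to $p$. Taking $\delta$-fixed points is exact. Every element of $Q\delta$ is of the form $x\,u\delta\,x^{-1}$ with $u\in Q^\delta$, and $xQ^\delta$ is unique. Counting in finite quotients gives
\begin{equation}\label{eq-int}
\int_Qf(x\delta)\,dx=\int_{Q^\delta}f(u\delta)\,du
\end{equation}
for integrable functions $f$ invariant under conjugation by $Q$.

Let $\varrho$ be a $\delta$-stable irreducible smooth representation of $Q$, extended to $Q\rtimes\langle\delta\rangle$ so that $\det\varrho(\delta)=1$. There are a sign $\epsilon$ and an irreducible character $\Gl_\delta(\varrho)$ of $Q^\delta$, the Glauberman correspondent, such that
\begin{equation}\label{eq-Gl}
\tr\varrho(u\delta)=\epsilon\,\Gl_\delta(\varrho)(u),\qquad u\in Q^\delta .
\end{equation}
If $\delta$ and $\delta'$ commute and fix $\varrho$, then $\Gl_\delta\Gl_{\delta'}(\varrho)$ depends only on the group $\langle\delta,\delta'\rangle$. See \cite[Theorems 13.1, 13.6 and 13.14]{I}.

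The map $u\mapsto u^2$ is a measure preserving bijection of $Q$. On characters it acts as a Galois automorphism, so it commutes with $\Gl_\delta$.

A \emph{Heisenberg triple} $(J^1,H^1,\varphi)$ consists of a pro-$p$ group $J^1$, an open normal subgroup $H^1$, and an invariant character $\varphi$ of $H^1$. We require that $\sfV=J^1/H^1$ is an $\mathbb F_p$-space on which $\varphi([x,y])$ is nondegenerate. Then $J^1$ has a unique irreducible representation $\eta$ over $\varphi$.

If $\delta$ preserves the triple, the fixed points form a Heisenberg triple, and $\Gl_\delta(\eta)$ is its representation over $\varphi$. The sign in \eqref{eq-Gl} is the Legendre symbol
\begin{equation}\label{eq-sign}
\epsilon_{\sfV}(\delta)=\left(\frac{(-1)^{\frac12\dim\sfV'}\det(1-\delta\mid\sfV')}{p}\right),\qquad \sfV'=(1-\delta)\sfV .
\end{equation}
Indeed, the extension of determinant one is given by the Weil representation of $\Sp(\sfV)$, and \eqref{eq-sign} restates \cite[Corollary 4.8.1]{G}.

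\section{Self-dual types}\label{sec-types}

In this section we construct the groups and representations used in Section \ref{ssec-main}.

\subsection{Simple types}\label{ssec-simple}
Let $\pi$ be a supercuspidal representation of $\GL(W_1)$. By \cite{BK1}, it contains a simple character $\varphi_1$ attached to a maximal simple stratum $[\Fa,\beta]$, with groups $H_1^1\subset J_1^1\subset J_1$. Choose $K\subset\End(W_1)$ as in Section \ref{ssec-main}, with $K^\times$ normalizing $\Fa$. Identify $W_1$ with $K$, so that $\Fa$ is the order of the norm $v$. We need the following facts \cite[Chapters 3, 5 and 6]{BK1}; for (T3) see also \cite[Lemme 5.3]{MS}.
\begin{enumerate}
\item[(T1)] The triple $(J_1^1,H_1^1,\varphi_1)$ is Heisenberg, and its representation $\eta_1$ extends to $J_1$. The group $J_1$ is generated by $J_1^1$ and the centralizer of $L$ in $\Fa^\times$, and $J_1/J_1^1\cong\GL_d(\sfk_L)$. The normalizer of $\varphi_1$ is $L^\times J_1$.
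\item[(T2)] If $\beta\ne0$, then $r:=-v(\beta)>0$, $J_1^1\supset1+\Fa_{r/2}$ and $H_1^1\supset1+\Fa_{r/2+}$. On the last group, $\varphi_1$ is $\psi_\beta(1+x):=\psi_E(\tr\beta x)$.
\item[(T3)] The space $\Lambda_1:=\pi^{\varphi_1}$ is an extension of $\eta_1$ tensored with an irreducible cuspidal representation of $J_1/J_1^1$. Moreover $\Hom_{J_1\cap{}^gJ_1^1}({}^g\eta_1,\Lambda_1)=0$ unless $g\in L^\times J_1$.
\end{enumerate}
The characters of $\GL_d(\sfk_L)$ have order prime to $p$, and $\dim\eta_1$ is a power of $p$. Hence $\eta_1$ has a unique extension $\kappa_1$ to $J_1$ whose determinant has $p$-power order. Write $\Lambda_1=\kappa_1\otimes\rho_1$ and $\rho_1=\pm R_{C_K}(\chi_1)$. This defines $\chi_1$ up to $\Gal(K/L)$, and its stabilizer in that group is trivial.

\begin{prop}\label{prop-sd}
Let $\pi$ be conjugate self-dual. One can choose $\beta$ so that $K$ has an involution $*$, extending the conjugation of $E$, with the following properties.
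\begin{enumerate}
\item We have $\beta^*=-\beta$, and $\chi_1(ss^*)=1$ for $s\in C_K$.
\item For every form \eqref{eq-form}, the involution $\theta$ preserves $\Fa^\times$ and $(J_1,J_1^1,H_1^1,\varphi_1)$.
\item If $K/K_0$ is ramified, then $d=1$ and $(J_1/J_1^1)^\theta=\{\pm1\}$. Otherwise $(J_1/J_1^1)^\theta$ is $\RU_d$ if $d$ is odd, and $\Sp_d$ if $d$ is even and $W_1$ is split.
\end{enumerate}
The two classes of $\alpha$ modulo norms from $K$ to $K_0$ give the two isometry classes of $W_1$.
\end{prop}

\begin{proof}
We use the following result of \cite[\S1.1]{GKS}, which extends \cite[\S2.2]{Bl}. The stratum can be chosen so that, for the adjoint $\natural$ of some nondegenerate sesquilinear form on $W_1$, we have $\Fa^\natural=\Fa$, $\beta^\natural=-\beta$ and $\varphi_1((h^\natural)^{-1})=\varphi_1(h)$.

The automorphism $h\mapsto(h^\natural)^{-1}$ preserves $\pi$ and $\kappa_1$, hence $\rho_1$. Therefore $\chi_1\circ*=\chi_1^{-1}$ for an automorphism $*$ of $K$ which extends $\natural|_L$. As $*^2\in\Gal(K/L)$ fixes $\chi_1$, it is trivial. This gives (1).

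The form \eqref{eq-form} differs from the initial one by an element which centralizes $L$ and normalizes $\Fa$. Such an element lies in $L^\times J_1$, which gives (2).

If $*$ is trivial on $\sfk_K$, then $\chi_1^2=1$, and regularity forces $d=1$. Otherwise $*$ induces the unique involution of $\sfk_K$, which is nontrivial on $\sfk_L$ exactly when $d$ is odd. In that case the fixed group is unitary.

Multiplying $\alpha$ by $x\in K_0^\times$ multiplies the determinant of the form by $\mathrm N_{K_0/F}(x)$. Since $\omega_{E/F}\circ\mathrm N_{K_0/F}=\omega_{K/K_0}$, the last assertion follows.

Finally let $d$ be even, and take $\alpha$ to be a unit. The $L$-valued form $\tr_{K/L}(\alpha xy^*)$ has a nondegenerate alternating reduction. So it is split, $W_1$ is split, and the fixed group is $\Sp_d$. By the last assertion, this is the only class of $\alpha$ for which $W_1$ is split.
\end{proof}

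In case (S) we put $(J,J^1,H^1,\varphi,\kappa,\rho,\chi)=(J_1,J_1^1,H_1^1,\varphi_1,\kappa_1,\rho_1,\chi_1)$.

\subsection{The endoscopic case}\label{ssec-endo}
Here $m\geq3$ is odd, so $K=K_0E$ is ramified over $K_0$ exactly when $E/F$ is ramified. In the ramified case $K=L$, and $\beta=-\beta^*$ has odd valuation in $K$.

Suppose that $\beta=0$, so that $E/F$ is unramified. We may take $\alpha$ to be a unit, and then $\mathcal L=\CO_K\oplus\CO_Ew$ is self-dual. Put $J=\GL(\mathcal L)$, let $H^1=J^1$ be its first congruence subgroup, and let $\varphi$ and $\kappa$ be trivial. By the Iwasawa decomposition, $\Pi^\varphi$ is the irreducible representation $\rho=\pm R_C(\chi)$, with $\chi=\chi_1\boxtimes1$.

Suppose for the rest of this subsection that $\beta\neq0$. Until Section \ref{ssec-gen} we allow $\inn ww$ to be arbitrary, keeping $W$ split. We extend $\beta$ by zero on $W_2$, but $\det\beta$ always refers to $W_1$. Put
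\[
M=\GL(W_1)\times\GL(W_2),\qquad \Fn=\Hom(W_1,W_2),\qquad \bar\Fn=\Hom(W_2,W_1).
\]
Realize $\Pi$ as $\Ind_P^G(\pi\boxtimes\zeta)$, where $P=M(1+\Fn)$ is the stabilizer of $W_2$.

Let $\nu_1=v+k_1$ be the self-dual norm of this shape on $W_1$. Let $\nu_2$ be any norm on $W_2$, and put $\nu=\min(\nu_1,\nu_2)$. Define
\[
H^1=\big(H_1^1\times(1+\Fp_E)\big)G_{r/2+},\quad J^1=\big(J_1^1\times(1+\Fp_E)\big)G_{r/2},\quad J=\big(J_1\times\CO_E^\times\big)G_{r/2}.
\]
By (T2), there is a character $\varphi$ of $H^1$ equal to $\varphi_1\boxtimes1$ on $H^1\cap M$ and to $\psi_\beta$ on $G_{r/2+}$. It is trivial on the off-diagonal blocks, and it is normalized by $J$.

The space $\sfV$ is the sum of $J_1^1/H_1^1$, $\sfX:=\bar\Fn_{r/2}/\bar\Fn_{r/2+}$ and $\Fn_{r/2}/\Fn_{r/2+}$. The last two are in perfect duality under $\psi_E(\tr\beta xy)$. Hence $(J^1,H^1,\varphi)$ is a Heisenberg triple.

Put $J_P=(J\cap P)H^1$ and $J_P^1=J_P\cap J^1$. Extend $\Lambda_1\boxtimes\zeta$ and $\eta_1\boxtimes1$ to representations $\Lambda_P$ and $\eta_P$ of these groups, trivial on the off-diagonal blocks. Then $\eta=\Ind_{J_P^1}^{J^1}\eta_P$.

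\begin{lem}\label{lem-iso}
The functions in $\Pi^\varphi$ are supported on $P(1+\bar\Fn_{r/2})$, and $\Pi^\varphi\cong\Ind_{J_P}^J\Lambda_P$. Restriction to $1+\bar\Fn_{r/2}$ identifies this space with $\mathbb C[\sfX]\otimes\Lambda_1$.
\end{lem}

\begin{proof}
Let $f\in\Pi^\varphi$ and $f(g)\ne0$, and let $z=z_1+z_2$ span $g^{-1}W_2$. If $y\in A_{r/2+}$ has image in $Ez$, then $g(1+y)g^{-1}$ lies in $P$ and is killed by $\pi\boxtimes\zeta$, because $\zeta$ is tame. So $\psi_E(\tr\beta y)=1$ for all such $y$. By duality, $\nu(\beta z)\geq\nu(z)-r/2$, that is, $\nu(z_1)\geq\nu(z)+r/2$. Hence $Ez\in(1+\bar\Fn_{r/2})W_2$, which gives the support. The rest follows from (T3) and Mackey's formula.
\end{proof}

Now take $\nu_2$ to be self-dual, so that $k_2:=\nu_2(w)=\frac12v(\inn ww)$. Then $\theta$ preserves $(J,J^1,H^1,\varphi)$.

Write $m=ef$ with $e=e(K/E)$. Self-duality gives $ek_1,k_2\in\frac12\BZ$. In a splitting basis for $\nu$, the Gram determinant has valuation $2mk_1+f(e-1)+2k_2$. This number is even because $W$ is split. As $e$ and $f$ are odd, we get $k_1-k_2\in\frac1e\BZ$. Therefore
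\begin{equation}\label{eq-X}
\nu(\bar\Fn\smallsetminus0)=\tfrac1e\BZ,\qquad \sfX\cong\sfk_K\ \text{ if $er$ is even},\qquad \sfX=0\ \text{ if $er$ is odd}.
\end{equation}

Let $\sgn$ be the signature of the action of $J/J^1=\GL_d(\sfk_L)\times\sfk_E^\times$ on the set $\sfX$. The representation induced from $\kappa_1\boxtimes1$ on $J_P$ restricts to $\mathbb C[\sfX]\otimes\kappa_1$ on $J\cap M$. So its twist by $\sgn$ is the unique extension $\kappa$ of $\eta$ whose determinant has $p$-power order. Thus $\Pi^\varphi=\kappa\otimes\rho$, where
\[
\rho=(\rho_1\boxtimes\zeta)\,\sgn=\pm R_C(\chi),\qquad\chi=(\chi_1\boxtimes\zeta)\,\sgn|_C .
\]
If $\sfX\neq0$, then $(s_1,s_2)\in C$ acts on $\sfX\cong\sfk_K$ by $s_1/s_2$. As $f$ is odd, $\sgn|_C$ is then the product of the quadratic characters of $C_K$ and $C_E$. So for $E/F$ unramified we have
\begin{equation}\label{eq-chiE}
\chi(s)=\big((\chi_1^\flat\boxtimes1)\vartheta^a\big)(s/s^*),
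\end{equation}
with $a$ as in Section \ref{ssec-main}. This also holds when $\beta=0$.

\begin{lem}\label{lem-split}
Each $\gamma=(\gamma_{ij})\in\beta+A_{-r/2}$ preserves a unique decomposition $W=W_1^\gamma\oplus W_2^\gamma$ such that its eigenvalues on $W_1^\gamma$ have valuation $-r$, and $W_2^\gamma$ is a line with eigenvalue $a_\gamma$ of valuation at least $-r/2$. Moreover the following hold.
\begin{enumerate}
\item $W_2^\gamma=(1+x)W_2$ and $W_1^\gamma=(1+y)W_1$, with $x\in\bar\Fn_{r+\nu(\gamma_{12})}$ and $y\in\Fn_{r+\nu(\gamma_{21})}$.
\item $\det(a_\gamma-\gamma\mid W_1^\gamma)\in-\det\beta\cdot(1+\Fp_E)$.
\item If $\gamma^*=-\gamma$, then the decomposition is orthogonal and $W_2^\gamma$ is isometric to $W_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The line $(1+x)W_2$ is stable if and only if $x=\gamma_{11}^{-1}(-\gamma_{12}+x\gamma_{22}+x\gamma_{21}x)$. Since $\nu(\gamma_{11}^{-1})=r$, the right side is a contraction of $\bar\Fn_{r+\nu(\gamma_{12})}$. The element $y$ is found in the same way. On $W_1^\gamma\cong W_1$ the map $\gamma$ acts by $\gamma_{11}+\gamma_{12}y\in\beta(1+\Fa_{0+})$, and $a_\gamma=\gamma_{22}+\gamma_{21}x$. This gives the valuations, hence uniqueness, and (2).

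If $\gamma$ is skew, the different valuations force orthogonality. The ratio of $\inn{w+xw}{w+xw}$ to $\inn ww$ lies in $1+\Fp_F$, so it is a norm.
\end{proof}

\subsection{The representation $\kappa_U$}
In all cases we now have a $\theta$-stable Heisenberg triple, and $\Lambda:=\Pi^\varphi=\kappa\otimes\rho$ with $\rho$ an irreducible representation of $\sfG:=J/J^1$. Extend $\kappa$ and $\eta$ to the semidirect products with $\langle\theta\rangle$ by requiring $\det\kappa(\theta)=1$. Since $\theta$ acts on $\Lambda$, this extends $\rho$ as well.

Write $H_U^1\subset J_U^1\subset J_U$ for the $\theta$-fixed subgroups, so that $\sfH=\sfG^\theta$. Define $\varphi_U$ on $H_U^1$ by $\varphi_U(u^2)=\varphi(u)$. Let $\eta_U$ be the irreducible representation of $J_U^1$ over $\varphi_U$.

\begin{lem}\label{lem-kappa}
There is a unique extension $\kappa_U$ of $\eta_U$ to $J_U$ whose determinant has $p$-power order and which satisfies
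\begin{equation}\label{eq-kappa}
\tr\kappa_U(u^2)=\epsilon_\sfV(\theta)\tr\kappa(u\theta)
\end{equation}
for every $u$ lying in a pro-$p$ subgroup of $J_U$.
\end{lem}

\begin{proof}
Let $Q'$ be a Sylow pro-$p$ subgroup of $J_U$. By \eqref{eq-Gl} for $Q=Q'J^1$, the right side of \eqref{eq-kappa} equals $\kappa'(u^2)$ for an irreducible character $\kappa'$ of $Q'$ extending $\eta_U$. As $\dim\eta_U$ is a power of $p$, it follows that $\eta_U$ extends to $J_U$ \cite[Corollaries 8.16 and 11.31]{I}.

The character of an extension restricts on $Q'$ to $\kappa'\varsigma$, for a linear character $\varsigma$ of $Q'/J_U^1$. Both $\kappa'$ and $\kappa'\varsigma$ take equal values at $J_U$-conjugate elements. Also $\kappa'$ does not vanish identically on any coset of $J_U^1$, because $\eta_U$ is irreducible. So $\varsigma$ takes equal values at $\sfH$-conjugate elements, and it extends to $\sfH$ by the focal subgroup theorem.

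Twist by the inverse of this extension, and then by a character of order prime to $p$, to obtain $\kappa_U$. Two solutions differ by a character of $\sfH$ of $p$-power order which is trivial on a Sylow $p$-subgroup, so they coincide.
\end{proof}

\section{Twisted characters}\label{sec-tw}

This section contains three computations: a transfer lemma for pro-$p$ groups, a comparison of Heisenberg signs, and a character formula for finite groups. From now on $\Sigma$ is the sum of the members of the packet of $\Pi$.

\subsection{Transfer for pro-$p$ groups}
Let $t\in U$ have finite order prime to $p$. Let $s\in E[t]^\times$ satisfy $s/s^*=t$, and put $\delta=s\theta$. Then $\delta^2=t$. An element commuting with $t$ commutes with $s$, so $G^\delta=U^t$.

\begin{lem}\label{lem-transfer}
Let $Q\subset G$ and $Q'\subset U$ be open pro-$p$ subgroups, normalized by $\delta$ and $t$ respectively, with $Q^\delta=Q'^{\,t}$. Let $\varrho$ and $\varrho'$ be irreducible representations of $Q$ and $Q'$, stable under $\delta$ and $t$, such that $\Gl_\delta(\varrho)(u)=\Gl_t(\varrho')(u^2)$ for $u\in Q^\delta$. Then
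\[
\tr(u\delta\mid\Pi^\varrho)=c_0\tr(u^2t\mid\Sigma^{\varrho'}),\qquad u\in Q^\delta .
\]
\end{lem}

\begin{proof}
The left side is $\tr\varrho(u\delta)$ times the trace of $\delta$ on $\Hom_Q(\varrho,\Pi)$. The latter trace is $\int_Q\Theta_\Pi(x\delta)\overline{\tr\varrho(x\delta)}\,dx$. By \eqref{eq-int} and \eqref{eq-Gl},
\[
\tr(u\delta\mid\Pi^\varrho)=\Gl_\delta(\varrho)(u)\int_{Q^\delta}\Theta_\Pi(x\delta)\,\overline{\Gl_\delta(\varrho)(x)}\,dx .
\]
In the same way, after the substitution $x\mapsto x^2$,
\[
\tr(u^2t\mid\Sigma^{\varrho'})=\Gl_t(\varrho')(u^2)\int_{Q^\delta}\Theta_\Sigma(x^2t)\,\overline{\Gl_t(\varrho')(x^2)}\,dx .
\]
Now $(x\delta)^2=x^2t$, which is regular semisimple for almost all $x$. Apply \eqref{eq-char}.
\end{proof}

For the rest of this section, assume that $K/K_0$ is unramified. Call a pair $(s,t)$ \emph{admissible} if $s\in C$, $t=s/s^*$ and $s\in E[t]$. By Hilbert's Theorem 90 for the residue fields of $E[t]$, every $t\in C^1$ belongs to an admissible pair, except for $t=-1$ when $E/F$ is ramified. Put $C_0=\{ss^*:s\in C\}$, which is the group of $*$-fixed elements of $C$.

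\subsection{Heisenberg signs}

\begin{lem}\label{lem-sign}
Let $(s,t)$ be admissible, and put $\mathfrak r=\epsilon_\sfV(s\theta)\,\epsilon_{\sfV^\theta}(t)\,\epsilon_\sfV(\theta)$. If $E/F$ is unramified, then $\mathfrak r=1$ and $\sfV^{C_0}=\sfV^C$. If $E/F$ is ramified, then $\mathfrak r=\vartheta(t)^a$.
\end{lem}

\begin{proof}
As $s\in E[t]$, it centralizes $(J^1)^t$ and acts trivially on $\sfV^t$. So $\sfV^t$ contributes $1$ to $\mathfrak r$. Put $\sfV'=(1-t)\sfV$. The eigenspaces of $\theta$ on $\sfV'$ are even-dimensional, so the powers of $-1$ and of $2$ in \eqref{eq-sign} cancel. Thus $\mathfrak r$ is the Legendre symbol of
\[
\det(1-s\theta\mid\sfV')\,\det(1-t\mid\sfV'^{\,\theta}).
\]

Decompose $\sfV'\otimes\overline{\mathbb F}_p$ into weight spaces for $C$. A weight $\upsilon$ is fixed by $\theta$ exactly when it is trivial on $C_0$. If it is not fixed, then $s\theta$ interchanges two weight spaces of some dimension $k$. These contribute $(1-\upsilon(t))^k$ to each determinant. So all such weights together contribute the square of an element of $\mathbb F_p^\times$.

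On $\sfV'':=\sfV'^{\,C_0}$, the element $s$ commutes with $\theta$ and $t$ acts as $s^2$. Splitting $\sfV''$ into eigenspaces of $\theta$ shows that its contribution is $\det(1+s\mid\sfV'')$ modulo squares.

It remains to describe $\sfV^{C_0}$. Identify $C$ with the unit group of $\sfk=\sfk_K$ or $\sfk_K\times\sfk_E$. The composition factors of $\sfV$ occur in the graded pieces of $A$. So every weight is $j(s)/j'(s)$ for ring homomorphisms $j,j'\colon\sfk\to\overline{\mathbb F}_p$ which agree on $\sfk_E$. If the weight is trivial on $C_0$, then $j'=j$ or $j'=j\circ*$.

The second possibility requires $E/F$ to be ramified. So in the unramified case $\sfV^{C_0}=\sfV^C$, $\sfV''=0$ and $\mathfrak r=1$.

In the ramified case we are in case (S). The group $C^1$ generates $\sfk_K$ over $\mathbb F_p$. Hence $\sfV^{C_0}=\sfV^C\oplus\sfk_K^a$, with $s$ acting on $\sfk_K$ by $s/s^*=t$. If $t=1$, then $\mathfrak r=1$. Otherwise $t\neq\pm1$ and $\sfV''=\sfk_K^a$. Let $\sgn_K$ be the quadratic character of $\sfk_K^\times$, which is trivial on $C_0$. Then
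\[
\mathfrak r=\sgn_K(1+t)^a=\sgn_K\big((s+s^*)/s^*\big)^a=\sgn_K(s)^a=\vartheta(t)^a.\qedhere
\]
\end{proof}

\subsection{Deligne--Lusztig characters}
Define the character $\chi^\flat$ of $C^1$ by $\chi^\flat(s/s^*)=\chi(s)$.

\begin{lem}\label{lem-DL}
There is a constant $c\neq0$ such that
\[
\tr\rho(us\theta)=c\,R^\sfH_{C^1}(\chi^\flat)(ut)
\]
for every admissible pair $(s,t)$ and every unipotent $u\in\sfH^t$.
\end{lem}

\begin{proof}
By restriction of scalars, $\sfG$ and $C$ are the groups of rational points of algebraic groups $\mathbf G\supset\mathbf T$ over $\sfk_F$, on which $\theta$ acts algebraically. Over the algebraic closure, $\mathbf H=\mathbf G^\theta$ is a product of general linear or symplectic groups. So its semisimple elements have connected centralizers.

The involution $*$ permutes the coordinates of $\mathbf T$ freely. Hence $\mathbf T^\theta$ is a torus with centralizer $\mathbf T$, and a generic cocharacter of it defines a $\theta$-stable Borel subgroup $\mathbf T\mathbf N$. The group $(\sfG\times C)\rtimes\langle\theta\rangle$ acts on the variety $Y=\{y\in\mathbf G:y^{-1}\mathrm{Fr}(y)\in\mathbf N\}$.

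The $\chi$-part of $\sum(-1)^iH^i_c(Y)$ is a virtual representation $\mathcal R$ of $\sfG\rtimes\langle\theta\rangle$. Since $\chi$ is in general position, every $\sfG$-constituent of every term is $\rho$ \cite[Theorem 6.2]{DL}. Thus $\mathcal R$ is an integral combination of the two extensions of $\rho$, with coefficients of sum $\pm1$. On $\sfG\theta$, its character is therefore an odd multiple of that of $\rho$.

Put $\delta=s\theta$. The fixed point formula \cite[Theorem 3.2]{DL} gives
\[
\tr\mathcal R(u\delta)=\frac1{|C|}\sum_{z\in C}\chi(z)\tr\big(u\mid H^*_c(Y_z)\big),\qquad Y_z=\{y\in Y:y^{-1}\delta y=z\theta\}.
\]
Put $t'=z/z^*$. If $Y_z\neq\varnothing$, then $t'$ and $t$ are conjugate in $\mathbf G$. They are then conjugate in $\sfH$, where semisimple classes are determined by characteristic polynomials.

Conversely, let $t'=h^{-1}th\in C^1$ with $h\in\sfH$. Then $h^{-1}\delta h=s'\theta$ with $s'=h^{-1}sh\in\sfk_E[t']^\times\subset C$. The $|C|/|C^1|$ elements $z$ with $z/z^*=t'$ form the coset $s'C_0$, so each $z\theta$ is $C$-conjugate to $s'\theta$. Hence $Y_z$ is a translate of a Deligne--Lusztig variety for $\mathbf G^\delta=\mathbf H^t$ and the torus $h\mathbf T^\theta h^{-1}$. The trace of $u$ on its cohomology is $|C^1|$ times the Green function. We obtain
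\[
\tr\mathcal R(u\delta)=\sum_{t'=h^{-1}th\in C^1}\chi^\flat(t')\,Q^{\mathbf H^t}_{h\mathbf T^\theta h^{-1}}(u),
\]
where each $t'$ is counted once. This is $R^\sfH_{C^1}(\chi^\flat)(ut)$ by \cite[Theorem 4.2]{DL}.
\end{proof}

The relative Weyl group of $C^1$ in $\sfH$ is $\Gal(\sfk_K/\sfk_L)$, and it fixes $\vartheta$. So the characters defining $\bar\sigma$ are in general position, and $\bar\sigma$ is irreducible and cuspidal \cite[Theorems 6.8 and 8.3]{DL}.

Green functions are integer valued, so they take equal values at $u$ and $u^2$. Combining Lemmas \ref{lem-sign} and \ref{lem-DL} with \eqref{eq-chiE}, we find a constant $c'\ne0$ with
\begin{equation}\label{eq-rho}
\mathfrak r\cdot\tr\rho(us\theta)=c'\tr\bar\sigma(u^2t)
\end{equation}
for all admissible $(s,t)$ and all unipotent $u\in\sfH^t$.

\section{Occurrence of the type}\label{sec-occ}

The purpose of this section is to prove the following.

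\begin{prop}\label{prop-occ}
In all cases, $\Hom_{J_U}(\lambda,\Sigma)\neq0$.
\end{prop}

Write $\Sigma^{\varphi_U}=\kappa_U\otimes\rho_U$, where $\rho_U$ is a representation of $\sfH$. We must show that $\rho_U$ contains $\bar\sigma$.

\subsection{The case that $K/K_0$ is unramified}
Let $(s,t)$ be admissible, and put $\delta=s\theta$. Lift a unipotent element of $\sfH^t$ to $u\in J_U^t$. Put $Q=\langle u\rangle J^1$ and $Q'=Q^\theta$, so that $Q^\delta=Q'^{\,t}$.

We have $\delta^2=t$, and $\delta$ acts on $Q^t$ as $\theta$ does. Hence $\Gl_\delta=\Gl_\theta\Gl_t=\Gl_t\Gl_\theta$ on $\kappa|_Q$. By \eqref{eq-kappa},
\[
\Gl_\delta(\kappa|_Q)(x)=\Gl_t(\kappa_U|_{Q'})(x^2),\qquad x\in Q^\delta .
\]
The determinants of $\kappa(\delta)$ and $\kappa_U(t)$ are $1$. So \eqref{eq-Gl} gives
\begin{equation}\label{eq-kk}
\tr\kappa(x\delta)=\epsilon_\sfV(\delta)\,\epsilon_{\sfV^\theta}(t)\tr\kappa_U(x^2t).
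\end{equation}

Let $\varsigma$ run over the characters of the cyclic $p$-group $Q/J^1=Q'/J_U^1$. Then $\kappa\varsigma^2$ and $\kappa_U\varsigma$ run over the irreducible representations of $Q$ and $Q'$ lying over $\varphi$ and $\varphi_U$. Applying Lemma \ref{lem-transfer} to each pair and summing, we get
\[
\tr\kappa(x\delta)\tr\rho(x\delta)=c_0\tr\kappa_U(x^2t)\tr\rho_U(x^2t).
\]
The character $\Gl_\delta(\kappa|_Q)$ remains irreducible on $(J^1)^\delta$. So there is $x\in u(J^1)^\delta$ at which \eqref{eq-kk} is nonzero. Cancel this value and use \eqref{eq-rho}. We find a constant $c''\neq0$, independent of $t$ and $u$, such that
\begin{equation}\label{eq-main}
\tr\rho_U(u^2t)=c''\tr\bar\sigma(u^2t).
\end{equation}

We claim that \eqref{eq-main} also holds in the remaining case, where $t=-1$ and $E/F$ is ramified. The element $-1$ acts by scalars on $\rho_U$ and on $\bar\sigma$, and it suffices to show that these agree.

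Suppose they do not. Comparing \eqref{eq-main} at $t$ and $-t$ gives $\tr\bar\sigma(t)=0$ for all $t\in C^1\smallsetminus\{\pm1\}$. Let $\Phi$ be the sum of the $d$ distinct conjugates of $\chi_1^\flat\vartheta^a$ under $\Gal(\sfk_K/\sfk_L)$. By the character formula, $\tr\bar\sigma(t)$ is a nonzero multiple of $\Phi(t)$. So $\Phi$ is supported on $\{\pm1\}$, and computing its norm gives $d=2d^2/|C^1|$. Thus $|\sfk_L|^{d/2}+1=2d$, which forces $d=2$ and $\sfH=\mathrm{SL}_2(\mathbb F_3)$.

In this case $\bar\sigma(-1)=-1$, and $\bar\sigma$ has traces $2,-1,0$ at elements of order $1,3,4$. So $\rho_U$ factors through the alternating group $A_4$, and $c''>0$. By \eqref{eq-main}, it contains the trivial character $c''(2-8)/12<0$ times. This contradiction proves the claim.

The character of $\bar\sigma$ is supported on elements whose semisimple part is conjugate into $C^1$. Hence $\langle\rho_U,\bar\sigma\rangle=c''\neq0$.

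\subsection{The case that $K/K_0$ is ramified}
Here $\rho$ is one-dimensional and $\sfH$ is represented by $\{\pm1\}$ or $\{\pm1\}^2$. By \eqref{eq-X}, this group acts trivially on $\sfV$, so $\kappa_U$ is trivial on it. Lemma \ref{lem-transfer} for $s=t=1$ and $Q=J^1$ gives
\begin{equation}\label{eq-dim}
c_0\dim\Sigma^{\varphi_U}=\tr(\theta\mid\Pi^\varphi)\neq0 .
\end{equation}
The element $-1=\varpi/\bar\varpi$ acts on $\Sigma$ by $\omega_\Pi(\varpi)$. This settles case (S). In case (E) it remains to find the action of $t=(1,-1)$.

Put $s=(1,\varpi)$ and $\delta=s\theta$. Then $s\in E[t]$ and $s/s^*=t$, but $\delta$ does not normalize $J$. Let primes denote the objects of Section \ref{ssec-endo} formed with the norm $\nu_2'=\nu_2-\frac12$.

For $x\in\bar\Fn$ we have $\delta(1+x)\delta^{-1}=1-\varpi x^*$ and $\nu'(\varpi x^*)=\nu'(x)$. Also $\delta$ acts on $M$ as $\theta$ does. So $\delta$ preserves the triple $(J'^1,H'^1,\varphi')$, and $(J'^1)^\delta=(J_U^1)^t$. The two Glauberman correspondents are the Heisenberg representations over $\varphi$ and $\varphi_U$. Thus Lemma \ref{lem-transfer} gives
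\begin{equation}\label{eq-t}
c_0\tr(t\mid\Sigma^{\varphi_U})=\tr(\delta\mid\Pi^{\varphi'}).
\end{equation}
By \eqref{eq-X}, $\sfX=0$ and $\sfX'\cong\sfk_K$.

We compare the two twisted traces. Let $I=\Pi(\theta)$, and let $I_1$ be an involution intertwining $\pi$ with $\pi\circ\theta$. The map $\phi\mapsto(I\phi)(1)$ is invariant under $1+\bar\Fn$. On functions supported in the open cell $P(1+\bar\Fn)$, the coinvariants of this group are given by integration and form an irreducible $M$-module. By Schur's lemma, such functions satisfy
\begin{equation}\label{eq-I}
(I\phi)(1)=c_1\,I_1\int_{\bar\Fn}\phi(1+x')\,dx'
\end{equation}
for a constant $c_1$. So $I$ acts on $\Pi^\varphi\cong\Lambda_1$ as a positive multiple of $c_1I_1$. As $I^2=1$, the constant $c_1$ is real and nonzero. Changing the sign of $I_1$, we may assume $c_1>0$. Then $\tr(\theta\mid\Pi^\varphi)=\tr(I_1\mid\Lambda_1)$.

Let $\phi\in\Pi^{\varphi'}$ and $x\in\bar\Fn$ with $\nu'(x)\geq r/2$. Put $y=\varpi x^*$, so that $\theta(s^{-1}(1+x)s)=1+y$. By \eqref{eq-I}, the value $(\Pi(\delta)\phi)(1+x)$ is a fixed positive multiple of
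\[
\zeta(\varpi)\,I_1\sum_{x'\in\sfX'}\phi\big((1+x')(1+y)\big).
\]
We have $(1+x')(1+y)=(1+y)(1+x')h$, with $h\equiv1+x'y-yx'$ modulo $A'_{r+}$. So each term equals $\psi_E(\tr\beta x'y)\,\phi(1+x')$.

Hence $\delta$ acts on $\mathbb C[\sfX']\otimes\Lambda_1$ as a positive multiple of $\zeta(\varpi)\,\mathcal F\otimes I_1$. Here $\mathcal F$ is the unitary operator with kernel $|\sfX'|^{-1/2}\psi_E(\varpi\tr\beta x'x^*)$. The multiple is $1$, since $\delta$ has finite order. By \eqref{eq-dim} and \eqref{eq-t},
\begin{equation}\label{eq-tF}
\tr(t\mid\Sigma^{\varphi_U})=\zeta(\varpi)\,\tr\mathcal F\cdot\dim\Sigma^{\varphi_U}.
\end{equation}

We now evaluate $\tr\mathcal F$. Write $\omega=\omega_{E/F}$ and $h_2=\inn ww$. Consider the Hermitian form
\[
B(z,z')=2\varpi h_2^{-1}\inn{\beta z}{z'}
\]
on $W_1$. For $z=xw$ we have $\tr\beta xx^*=\inn{\beta z}z/h_2$. So $\tr\mathcal F$ is the normalized Gauss sum of the quadratic form induced by $B$ on the $f$-dimensional $\sfk_F$-space $\sfX'$. If $D$ is the determinant of this form, then
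\[
\tr\mathcal F=\omega(D)\,\Fg^f,\qquad \Fg^2=\omega(-1).
\]

A translate of $\nu_1$ is self-dual for $B$. It has values in $\frac1e\BZ$, and its graded piece of degree $0$ is $\sfX'$. As $e$ is odd, the other graded pieces modulo $\BZ$ fall into dual pairs. So $B$ is the sum of a unimodular lift of the form on $\sfX'$ and of $(m-f)/2$ hyperbolic planes. Thus $D\equiv(-1)^{(m-f)/2}\det B$ modulo norms from $E$.

The Gram determinant of $W$ is a norm, and so are $-h_2^2$ and $-\varpi^2$. Therefore, modulo norms,
\[
\det B\equiv(2\varpi)^mh_2^{-m-1}\det\beta\equiv-2\varpi\det\beta .
\]
It follows that $\tr\mathcal F=\omega\big((-1)^n2\varpi\det\beta\big)\Fg$. Since $\zeta(\varpi^2)=\zeta(-1)$, we obtain
\[
\zeta(\varpi)\tr\mathcal F=\zeta\big((-1)^{n-1}2\det\beta\big)\Fg .
\]
This number is $\pm1$. By \eqref{eq-tF}, $t$ acts on $\Sigma^{\varphi_U}$ by this scalar, which is $\bar\sigma(t)$. The proof of Proposition \ref{prop-occ} is complete.

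\section{Explicit local descent}\label{sec-desc}

It remains to prove that $\cInd_{J_U}^U\lambda$ is irreducible and to identify the generic member of the packet.

\subsection{Irreducibility}

\begin{prop}\label{prop-irr}
The representation $\cInd_{J_U}^U\lambda$ is irreducible and supercuspidal, and it belongs to the packet of $\Pi$.
\end{prop}

\begin{proof}
The last assertion follows from the first by Proposition \ref{prop-occ} and Frobenius reciprocity. In case (E) with $\beta=0$, the first assertion is \cite[Proposition 6.6]{MP}. In the other cases we show that an element $g\in U$ which intertwines $\lambda$ lies in $J_U$. This suffices, since $U$ has compact centre.

Put $Q=J\cap{}^gJ^1$, a $\theta$-stable pro-$p$ group. As $g$ intertwines $\lambda$, we have $\Hom_{Q^\theta}({}^g\eta_U,\lambda)\ne0$. For $u\in Q^\theta$, the trace $\tr\lambda(u^2)$ is a constant multiple of $\tr\Lambda(u\theta)$. This follows from \eqref{eq-kappa} and \eqref{eq-rho} with $t=1$, or from \eqref{eq-kappa} alone if $K/K_0$ is ramified. Likewise $\tr{}^g\eta_U(u^2)=\epsilon_\sfV(\theta)\tr{}^g\eta(u\theta)$.

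By \eqref{eq-int}, $\dim\Hom_{Q^\theta}({}^g\eta_U,\lambda)$ is therefore a multiple of the trace of $\theta$ on $\Hom_Q({}^g\eta,\Lambda)$. Hence
\begin{equation}\label{eq-intw}
\Hom_{J\cap{}^gJ^1}({}^g\eta,\Lambda)\neq0 .
\end{equation}

In case (S), (T3) gives $g\in L^\times J$. Since $\det g$ is a unit, $g\in J$.

In case (E), Mackey's formula and \eqref{eq-intw} show that some $g'\in JgJ$ intertwines $\eta_P$ with $\Lambda_P$. Put $\Fl=A_{r/2+}+\Fn_{r/2}$. Both representations restrict to multiples of $\psi_\beta$ on $1+\Fl\subset J_P^1$. So $g'$ conjugates some $\gamma'\in\beta+\Fl^\perp$ to some $\gamma\in\beta+\Fl^\perp$, where
\[
\Fl^\perp=\{x\in A_{-r/2}:\nu(x_{12})>-r/2\}.
\]
By Lemma \ref{lem-split}(1), the decompositions attached to $\gamma$ and $\gamma'$ are translates of $W_1\oplus W_2$ by elements of $1+\Fl$. So $g'\in J_P^1MJ_P^1$, and we may assume $g'\in M$. Restricting to $M$ and using (T3), we get $g\in J(z_1,z_2)J$ with $z_1\in L^\times$ and $z_2\in E^\times$.

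Since $\det g$ is a unit, $mv(z_1)+v(z_2)=0$. Since $\nu(g)=\nu(g^*)=\nu(g^{-1})$, we have
\[
\min(v(z_1),v(z_2))=\min(-v(z_1),-v(z_2)).
\]
As $m>1$, both valuations vanish. Thus $g\in J$.
\end{proof}

\subsection{Genericity}\label{ssec-gen}

\begin{prop}\label{prop-gen}
In case {\rm(E)}, the representation $\sigma^{\rm E}(\pi)$ is $\psi_b$-generic.
\end{prop}

\begin{proof}
Suppose that $\beta=0$. All self-dual lattices are conjugate, so we may assume that $\mathcal L$ is spanned by the $e_i$ and $f_i$. As $b$ is a unit, $\psi_b$ reduces to a generic character of $\sfH$. The irreducible Deligne--Lusztig character $\bar\sigma$ is generic \cite[Theorem 10.7]{DL}. Mackey's formula then shows that $\cInd_{J_U}^U\bar\sigma$ is $\psi_b$-generic.

Suppose that $\beta\neq0$. The two classes of $\inn ww$ modulo norms give two members $\sigma^+$ and $\sigma^-$ of the packet, by Proposition \ref{prop-irr}. Let $\mathfrak u=\{x\in A:x^*=-x\}$, with the pairing $\psi_F(\tr xy)$. The Cayley transform $x\mapsto(1+x/2)(1-x/2)^{-1}$ identifies $\mathfrak u_{r/2+}$ with $U\cap G_{r/2+}$. Under it, $\varphi_U$ becomes $x\mapsto\psi_F(\tr\beta x)$. The annihilator of $\mathfrak u_{r/2+}$ is $\mathfrak u_{-r/2}$.

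If $\sigma^+\cong\sigma^-$, then the two characters $\varphi_U$ intertwine. So, after conjugation in $U$, the two cosets $\beta+\mathfrak u_{-r/2}$ have a common element $\gamma$. By Lemma \ref{lem-split}(3), the line $W_2^\gamma$ then belongs to both isometry classes, which is absurd. Hence $\sigma^+$ and $\sigma^-$ exhaust the packet, and one of them is $\psi_b$-generic. We determine its line $W_2$.

By Mackey's formula, we may choose the basis $e_i,f_i$ so that $\psi_b=\varphi_U$ on $N_0\cap G_{r/2+}$. Define $\mathbf e\in\mathfrak u$ by
\[
\mathbf ee_i=e_{i+1},\quad \mathbf ef_{i+1}=-f_i\quad(i<n),\qquad \mathbf ee_n=bf_n,\qquad \mathbf ef_1=0 .
\]
Under the Cayley transform, $\psi_b$ becomes $x\mapsto\psi_F(\tr\mathbf ex)$. By duality there is $\gamma\in\beta+\mathfrak u_{-r/2}$ such that $\gamma-\mathbf e$ is upper triangular. Then
\[
\inn{\gamma^ie_1}{e_1}=0\quad(0\leq i<m),\qquad \inn{\gamma^me_1}{e_1}=(-1)^nb .
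\]

Let $\mathcal P$ be the characteristic polynomial of $\gamma$ on $W_1^\gamma$, which is monic of degree $m$. The orthogonal projection of $e_1$ to $W_2^\gamma$ is $w'=\mathcal P(\gamma)e_1/\mathcal P(a_\gamma)$. By Lemma \ref{lem-split}(2),
\[
\inn{w'}{w'}=\inn{w'}{e_1}=\frac{(-1)^nb}{\mathcal P(a_\gamma)}\in\frac{(-1)^{n+1}b}{\det\beta}\,(1+\Fp_E).
\]
Since $\overline{\det\beta}=-\det\beta$, this is $(-1)^nb\det\beta$ times a norm. By Lemma \ref{lem-split}(3), the generic member is the one given by \eqref{eq-line}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-BC}]
By Proposition \ref{prop-irr}, both representations are irreducible supercuspidal members of the packet of $\Pi$. In case (S) this packet is a singleton. In case (E) it has a unique $\psi_b$-generic member, which is $\sigma^{\rm E}(\pi)$ by Proposition \ref{prop-gen}.
\end{proof}

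\begin{proof}[Proof of Theorem \ref{thm-DD}]
A distinguished $\tau$ has sign $1$, so $\tau\mu^{-1}$ and its twists by the $\xi_E^{-1}$ have sign $-1$.

Let $m$ be even. By Theorems \ref{thm-BC} and \ref{thm-Mok}, $\sigma^{\rm S}(\tau\mu^{-1})$ is supercuspidal and $\psi_b$-generic, and it is the only member of the packet of $\tau\mu^{-1}$. So it equals $\DD(\tau)$ by Proposition \ref{prop-desc}.

Let $m$ be odd. We have
\[
\tau\mu^{-1}\times\zeta\xi_E=(\tau\mu^{-1}\xi_E^{-1}\times\zeta)\,\xi_E .
\]
Twisting by $\xi\circ\det$ preserves supercuspidality and genericity. So the unique $\psi_b$-generic member of the packet of this representation is $\sigma^{\rm E}(\tau\mu^{-1}\xi_E^{-1})\otimes(\xi\circ\det)$, and it is supercuspidal. Distinct characters $\xi$ give distinct base changes. Theorem \ref{thm-ST} and Proposition \ref{prop-desc} now give the decomposition.
\end{proof}

\end{document}
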